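\documentclass[11pt,a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\tor}{{\mathrm{tor}}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

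\begin{document}
\title{A short proof of the generalized Birch lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the generalized Birch lemma of Shu and Zhai, which provides quadratic twists of analytic rank $0$ and $1$ with any number of prime factors. We divide the relevant Heegner point by a power of $2$ in closed form, and apply Birch's argument once to the quotient. Reducing the quotient modulo a single prime decides which of the two twists has rank $1$. No induction, modular symbols or Galois cohomology are needed beyond what is contained in the theorems of Gross--Zagier and Kolyvagin. The proof also gives the exact $2$-divisibility of the Heegner point.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $E/\BQ$ be an elliptic curve of conductor $N$. Fix a modular parametrization $f:X_0(N)\to E$ over $\BQ$ with $f([\infty])=0$; it need not be optimal. The image
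\[T=f([0])\in E(\BQ)\]
of the cusp $[0]$ has finite order, by the Manin--Drinfeld theorem. For a square-free integer $D$, let $E^{(D)}$ denote the quadratic twist of $E$ by $D$, so that $E^{(1)}=E$. Put $E'=E/E[2](\BQ)$. The curves considered here satisfy
\begin{equation}\tag{Tor}
E[2](\BQ)\cong E'[2](\BQ)\cong\BZ/2\BZ,
\end{equation}
so that the fields $\BQ(E[2])$ and $\BQ(E'[2])$ have degree $2$.

\begin{defn}
We call a prime $q\nmid 2N$ \textbf{admissible} if it remains prime in $\BQ(E[2])$ and in $\BQ(E'[2])$.
\end{defn}

For an odd prime $\ell$, write $\ell^*=(-1)^{(\ell-1)/2}\ell$. Our purpose is to give a simple proof of the following theorem of Shu and Zhai \cite[Theorem 1.2]{SZ21}.

\begin{thm}\label{main1}
Suppose that $E$ satisfies $(\mathrm{Tor})$ and that $T\notin 2E(\BQ)$. Let $p>3$ be a prime with $p\equiv 3\bmod 4$, such that all primes dividing $N$ split in $K=\BQ(\sqrt{-p})$. Let $M=q_1^*\cdots q_r^*$, where $r\geq 0$ and $q_1,\dots,q_r$ are distinct admissible primes other than $p$. Then
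\[
\ord_{s=1}L(E^{(M)},s)=\rk E^{(M)}(\BQ)=0,\qquad
\ord_{s=1}L(E^{(-pM)},s)=\rk E^{(-pM)}(\BQ)=1,
\]
and the groups $\Sha(E^{(M)})$ and $\Sha(E^{(-pM)})$ are finite.
\end{thm}

\noindent The case $r=0$ rests on a lemma of Birch \cite{Birch70}, whose idea is due to Heegner. Following Tian's work on congruent numbers \cite{Tian14}, Coates--Li--Tian--Zhai \cite{CLTZ15} and Cai--Li--Wang \cite{CLW16} treated every $r$, under congruence conditions on the $q_i$ which become stronger as $r$ grows. Shu and Zhai replaced those conditions by admissibility.

As in \cite{SZ21}, the theorem is deduced from a statement about the Heegner point $z$ attached to $K(\sqrt M)/K$, whose definition is recalled in \eqref{z}. Let $A\cong E^{(-pM)}(\BQ)$ be the group of points of $E(\BQ(\sqrt{-pM}))$ which are negated by the non-trivial automorphism of $\BQ(\sqrt{-pM})$.

\begin{thm}\label{main2}
Under the hypotheses of Theorem \ref{main1}, there is a point $R\in A$ with $R\notin 2A+A_\tor$ such that $2z-2^rR$ is torsion. In particular, $R$ and $z$ have infinite order.
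\end{thm}

\noindent This is the exact $2$-divisibility theorem \cite[Theorem 3.7]{SZ21}. Shu and Zhai go on to combine it with Selmer group calculations to study the $2$-part of the Birch and Swinnerton-Dyer formula. We do not revisit that application.

The proof in \cite{SZ21} has three stages. An induction on $r$, in which the admissible primes are separated into two kinds, shows that $z=2^rx$ for a point $x$ satisfying a relation of Birch's type. A Kummer descent then lowers the field of definition. Finally, to decide which twist carries the point, the non-vanishing of $L(E^{(M)},1)$ is imported from Zhai \cite{Zhai}, where it is proved by a second induction, on modular symbols.

Here the first stage is replaced by a formula for $x$. The torsion point in Birch's relation is then found by expanding a product: it equals
\begin{equation}\label{n}
nT,\qquad\text{where}\quad n=h\prod_{i=1}^r\frac{|E(\BF_{q_i})|}{2}
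\end{equation}
and $h$ is the class number of $K$. Admissibility serves only to make $n$ odd. The second stage is unnecessary, since the formula exhibits $x$ as a Galois eigenvector. The third is replaced by the remark that a torsion point of even order does not reduce to zero modulo $p$. Thus $L(E^{(M)},1)\neq0$ becomes a consequence of the argument. We quote only standard facts on elliptic curves and complex multiplication, the Gross--Zagier formula and Kolyvagin's theorem, all of which are also used in \cite{SZ21}.

Several ingredients come from earlier work. The use of traces to the genus field, and the aim of finding a point $x$ as above, are taken from \cite{Tian14,CLTZ15,SZ21}. A sum of genus traces over subsets of the twisting primes, shown to be an eigenvector by pairing its terms, appears in recent work of Sun \cite[\S4.1]{Sun26}. Parts (i) and (ii) of Proposition \ref{key} are a version of that construction. Sun treats inert primes and curves without rational $2$-torsion, and controls the resulting point by means of the $2$-converse theorem and the $2$-part of the Birch and Swinnerton-Dyer formula. The product of the $|E(\BF_{q_i})|$ also occurs in the modular symbol identities of \cite{CLZ20,Zhai}. What we add is the identity in Proposition \ref{key}(iii), for split and inert primes alike, and the determination of the twist by reduction modulo $p$. We make no use of the recent $2$-converse theorems \cite{OpenAI26,BT26}, which lie much deeper and take a Selmer corank as their input.

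\section{Two properties of the elliptic curve $E$}
From now on the hypotheses of Theorem \ref{main1} are in force. Both lemmas of this section are known (see \cite[Lemma 2.1]{Zhai} and \cite[\S2]{CLTZ15}), and we include their short proofs.

\subsection{Admissible primes}
For a prime $q\nmid N$, put $a_q=q+1-|E(\BF_q)|$.

\begin{lem}\label{adm}
If $q$ is admissible, then $|E(\BF_q)|\equiv 2\bmod 4$. In particular, $a_q$ is even.
\end{lem}
\begin{proof}
Let $\phi:E\to E'$ be the quotient map and $\phi'$ its dual, both reduced modulo $q$. The Frobenius at $q$ acts non-trivially on $E[2]$ and on $E'[2]$, so $E(\BF_q)[2]=\ker\phi$ and $E'(\BF_q)[2]=\ker\phi'$. If $Q\in E(\BF_q)[4]$, then $2Q\in\ker\phi$. Hence $\phi(Q)\in E'(\BF_q)[2]=\ker\phi'$, and $2Q=\phi'\phi(Q)=0$. Thus $E(\BF_q)[4]$ has order $2$.
\end{proof}

Since $K$ has prime discriminant, $h$ is odd by genus theory. So the number $n$ in \eqref{n} is an odd integer.

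\subsection{The Fricke involution}
Let $w$ be the Fricke involution of $X_0(N)$, and let $g$ be the newform attached to $E$.

\begin{lem}\label{Fricke}
For every point $P$ of $X_0(N)$, we have $f(P)+f(wP)=T$.
\end{lem}
\begin{proof}
The pull-back under $f$ of an invariant differential corresponds to a multiple of $g$, and $w$ acts on $g$ by a sign. So one of the maps $f\circ w\pm f$ is constant, and evaluating at $[\infty]$ shows that the constant is $T$. As $T\neq 0$, while $f\circ w-f$ vanishes at the fixed point $i/\sqrt N$ of $w$, the sign is $+$.
\end{proof}

\section{Heegner points}
In this section we construct the point $x$ and prove both theorems. Put $m=|M|$. The letter $q$ denotes a prime factor of $m$, and $d$ a positive divisor of $m$. We set $\epsilon_q=1$ if $q$ splits in $K$, and $\epsilon_q=-1$ if $q$ is inert. Galois groups act on the left.

\subsection{The genus field}
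Define
\[F_d=K(\sqrt{q^*}:q\mid d),\qquad F=F_m,\qquad G=\Gal(F/K).\]
Since $p^*=-p$, the field $F$ is generated over $\BQ$ by the $\sqrt{\ell^*}$ for the primes $\ell\mid pm$. Let $\sigma_\ell$ be the automorphism which negates $\sqrt{\ell^*}$ and fixes the other generators. The $\sigma_\ell$ generate the abelian group $\Gal(F/\BQ)$, and the $\sigma_q$ generate $G$. Part (ii) of the next lemma is the usual ramification step in Birch's argument, as in \cite[\S2]{CLTZ15}.

\begin{lem}\label{inertia}
Let $v\in E(F)$.
\begin{enumerate}
\item[(i)] If $\ell\mid pm$ and $v-\sigma_\ell v$ is torsion, then $v-\sigma_\ell v$ has odd order.
\item[(ii)] If $v$ is torsion, then $kv\in E(\BQ)$ for some odd integer $k$.
\end{enumerate}
\end{lem}
\begin{proof}
The prime $\ell$ ramifies in $F$ but not in the fixed field of $\sigma_\ell$, so $\sigma_\ell$ generates the inertia group at $\ell$. Also $\ell\nmid 2N$. Hence $v-\sigma_\ell v$ reduces to zero at a prime of $F$ above $\ell$. Reduction is injective on torsion of order prime to $\ell$ \cite[VII.3.1]{Silverman}, which gives (i). For (ii), choose $k$ odd so that the order of $kv$ is a power of $2$. By (i), every $\sigma_\ell$ fixes $kv$.
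\end{proof}

\subsection{Trace relations}
We recall three standard facts from the theory of complex multiplication; see \cite[\S\S7, 9]{Cox}, \cite[\S\S4--6]{Gross84} and \cite[Chapter 3]{Darmon04}. Note that $\CO_K^\times=\{\pm1\}$, because $p>3$.

First, let $H_d\subset H_m$ be the ring class field of the order $\CO_d=\BZ+d\CO_K$. It is Galois over $\BQ$. Over $K$ it is abelian, unramified outside $d$, and of degree $h\prod_{q\mid d}(q-\epsilon_q)$. By genus theory it contains $F_d$, and so
\begin{equation}\label{degree}
[H_d:F_d]=h\prod_{q\mid d}\frac{q-\epsilon_q}{2}.
\end{equation}

Secondly, fix an ideal $\fn$ with $\CO_K/\fn\cong\BZ/N\BZ$, put $\fn_d=\fn\cap\CO_d$, and let
\[P_d=(\BC/\CO_d\to\BC/\fn_d^{-1})\in X_0(N)(H_d).\]
Let $\tau\in\Gal(H_m/\BQ)$ be complex conjugation followed by the Artin symbol of $\fn$. Then
\begin{equation}\label{conj}
\tau P_d=wP_d\qquad\text{for every }d\mid m,
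\end{equation}
both sides being the isogeny $\BC/\fn_d^{-1}\to\BC/\fn_d^{-1}\ov{\fn}_d^{\,-1}$.

Thirdly, for $dq\mid m$ there is the norm relation
\begin{equation}\label{norm}
\tr_{H_{dq}/H_d}f(P_{dq})=
\begin{cases}
a_qf(P_d)&\text{if $q$ is inert in $K$},\\
(a_q-\Fr_\fq-\Fr_{\ov\fq})f(P_d)&\text{if $q\CO_K=\fq\ov\fq$},
\end{cases}
\end{equation}
where $\Fr_\fq$ and $\Fr_{\ov\fq}$ are the Frobenius automorphisms over $K$.

Let $\chi$ be the character of $\Gal(H_m/K)$ given by $\chi(\sigma)=\sigma(\sqrt M)/\sqrt M$. It factors through $G$ and sends each $\sigma_q$ to $-1$. Put $u_d=\tr_{H_d/F_d}f(P_d)\in E(F_d)$. The Heegner point of Theorem \ref{main2} is
\begin{equation}\label{z}
z=\sum_{\sigma\in\Gal(H_m/K)}\chi(\sigma)\,\sigma f(P_m)=\prod_{q\mid m}(1-\sigma_q)\,u_m.
\end{equation}

On the genus field, the operators in \eqref{norm} can be halved. Indeed, if $q$ splits, then $\Fr_\fq$ and $\Fr_{\ov\fq}$ agree on $F_{m/q}$, since each is the Frobenius of $q$ in this abelian extension of $\BQ$. Extend this automorphism to an element $\varphi_q\in G$. As $a_q$ is even, we may define elements of the commutative ring $\BZ[G]$ by
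\[
b_q=\begin{cases}a_q/2&\text{if }\epsilon_q=-1,\\ a_q/2-\varphi_q&\text{if }\epsilon_q=1,\end{cases}
\qquad\quad b_d=\prod_{q\mid d}b_q.
\]
In both cases $b_q$ acts on $E(\BQ)$ as multiplication by $(a_q-1-\epsilon_q)/2$.

\begin{lem}\label{relations}
We have $(1+\sigma_q)u_{dq}=2b_qu_d$ for $dq\mid m$, and $(1+\tau)u_d=[H_d:F_d]\,T$ for $d\mid m$.
\end{lem}
\begin{proof}
Since $\sigma_q$ generates $\Gal(F_{dq}/F_d)$, we have $(1+\sigma_q)u_{dq}=\tr_{H_{dq}/F_d}f(P_{dq})$. So the first identity is the trace of \eqref{norm} from $H_d$ to $F_d$. By \eqref{conj} and Lemma \ref{Fricke}, we have $(1+\tau)f(P_d)=T$. The second identity follows on applying $\tr_{H_d/F_d}$, which commutes with $\tau$ because $\Gal(H_d/F_d)$ is normal in $\Gal(H_d/\BQ)$.
\end{proof}

\subsection{Non-triviality of the Heegner point}
Let $\mu$ be the M\"obius function, and define
\[x=\sum_{d\mid m}\mu(d)\,b_d\,u_{m/d}\in E(F).\]

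\begin{prop}\label{key}
The point $x$ satisfies
\[
\mathrm{(i)}\ \ \sigma_qx=-x\ \text{ for all }q\mid m;\qquad
\mathrm{(ii)}\ \ 2^rx=z;\qquad
\mathrm{(iii)}\ \ x+\tau x=nT.
\]
\end{prop}
\begin{proof}
(i) Pairing the terms indexed by $d$ and $dq$ gives
\[x=\sum_{de=m/q}\mu(d)\,b_d\,(u_{eq}-b_qu_e).\]
Since $\sigma_q$ fixes $u_e$, Lemma \ref{relations} shows that $1+\sigma_q$ kills each bracket.

(ii) Apply $\prod_{q\mid m}(1-\sigma_q)$ to the definition of $x$. By (i), the left side becomes $2^rx$. On the right, the term $d=1$ becomes $z$. Every other term is fixed by some $\sigma_q$, and is therefore killed.

(iii) On $E(F)$, the automorphism $\tau$ commutes with $\BZ[G]$. By Lemma \ref{relations} and \eqref{degree},
\[
x+\tau x
=h\sum_{d\mid m}\Big(\prod_{q\mid d}\frac{1+\epsilon_q-a_q}{2}\Big)\Big(\prod_{q\mid m/d}\frac{q-\epsilon_q}{2}\Big)T
=h\Big(\prod_{q\mid m}\frac{q+1-a_q}{2}\Big)T=nT.\qedhere
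\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
No odd multiple of $T$ lies in $2E(\BQ)$. In particular, the torsion point $nT$ has even order.

As $\tau$ is non-trivial on $K$, its restriction to $F$ lies in $\sigma_pG$. By Proposition \ref{key}(i), we get $\tau x=\pm\sigma_px$, and so $x\pm\sigma_px=nT$ by (iii). Lemma \ref{inertia}(i) excludes the minus sign. Hence
\begin{equation}\label{Birch}
x+\sigma_px=nT.
\end{equation}
Put
\[R=x-\sigma_px=2x-nT.\]
Each $\sigma_\ell$ with $\ell\mid pm$ negates both $R$ and $\sqrt{-pM}$, so $R\in A$. By Proposition \ref{key}(ii), the point $2z-2^rR=2^rnT$ is torsion.

Suppose that $R-2y$ is torsion for some $y\in A$. Then $v=x-y$ is torsion. Since $\sigma_py=-y$, equation \eqref{Birch} gives $v+\sigma_pv=nT$. By Lemma \ref{inertia}(ii), there is an odd $k$ with $kv\in E(\BQ)$. Then $knT=2kv\in 2E(\BQ)$, which is impossible.
\end{proof}

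\subsection{The Gross--Zagier formula}
It remains to pass to $L$-functions, for which we quote two theorems. The first is the Gross--Zagier formula \cite{GZ86} for ring class characters \cite{YZZ13}, in the form given in \cite[Theorem 1.1]{CST14}. It applies when all primes dividing $N$ split in $K$, and $\chi$ has conductor exactly $m$, prime to $N$. The condition on the conductor holds here, because every prime of $K$ dividing $m$ ramifies in $K(\sqrt M)$.

\begin{thm}[Gross--Zagier formula]\label{GZ}
The function $L(E/K,\chi,s)$ vanishes at $s=1$, and
\[L'(E/K,\chi,1)=\frac{8\pi^2(g,g)_{\Gamma_0(N)}}{m\sqrt p\,\deg f}\;\widehat h_K(z),\]
where $(g,g)_{\Gamma_0(N)}>0$ is the Petersson norm and $\widehat h_K$ is the N\'eron--Tate height over $K$.
\end{thm}

\begin{thm}[Gross--Zagier, Kolyvagin \cite{GZ86,Kolyvagin90}]\label{Kol}
Let $C/\BQ$ be an elliptic curve with $\ord_{s=1}L(C,s)\leq1$. Then $\rk C(\BQ)=\ord_{s=1}L(C,s)$, and $\Sha(C)$ is finite.
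\end{thm}

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorem \ref{main2}, the point $z$ has infinite order. So, by Theorem \ref{GZ},
\[L(E/K,\chi,s)=L(E^{(M)},s)\,L(E^{(-pM)},s)\]
has a simple zero at $s=1$. Both factors are entire, so their orders at $s=1$ are $0$ and $1$ in some order, and Theorem \ref{Kol} applies to both twists. The group $E^{(-pM)}(\BQ)\cong A$ contains the point $R$ of infinite order. Hence $E^{(-pM)}$ is the twist of rank $1$, and $E^{(M)}$ is the twist of rank $0$.
\end{proof}

\section{An example}
We close by writing out $x$ in one case. Let $E=X_0(14)$, with $f$ the identity. Then $T$ generates $E(\BQ)\cong\BZ/6\BZ$. The primes $3$ and $5$ are admissible, with $a_3=-2$ and $a_5=0$. Take $M=-15$ and $p=31$, so that $h=3$. The prime $3$ is inert in $K$, and $5$ splits in $K$ but is inert in $\BQ(\sqrt{-3})$. We may therefore take $b_3=-1$ and $b_5=-\sigma_3$, which gives
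\[x=u_{15}+u_5+\sigma_3u_3+u_1,\qquad x+\tau x=(12+6+6+3)\,T=27\,T.\]
Thus $R=2x-3T$ gives a rational point of infinite order on $E^{(465)}$, and $L(E^{(-15)},1)\neq0$.

\end{document}
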